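\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hc}{h_{\text{cont}}}
\newcommand{\hm}{h_{\text{min}}}
\begin{document}

\title{Exact entropies of coarse-grained probabilistic automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the coarse-grained entropy of a cat map restricted to a
fine lattice and perturbed by random jumps. Along a set of lattice
sizes of density one, it tends to the smaller of two numbers: the
partition entropy of the continuous map, and the Garsia entropy of the
jumps. The latter is strictly below the Kolmogorov-Sinai entropy for
all bounded or exponentially decaying jumps, but equals it for suitable
stretched-exponential ones. For a tent map, nearest-neighbor jumps
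recover both the invariant measure and the entropy at exactly one value
of the jump probability.
\end{abstract}

\maketitle

A deterministic system with finitely many states creates no
information: it ends on a cycle, and its Kolmogorov-Sinai (K-S) entropy
vanishes. A chaotic system creates information at a steady rate $h_K$.
Any attempt to obtain chaos from a discrete underlying dynamics must
bridge this gap, and the natural remedy is to supply the missing
information from outside, as noise.

Falcioni, Mantica, Pigolotti and Vulpiani \cite{fmpv} examined this
remedy. They restricted a chaotic map to a lattice, added jumps of
entropy $h_p$ on the scale of the lattice spacing, and observed the
motion through much larger cells. They noted that $h_K$ is out of reach
if $h_p<h_K$. From simulations of a tent map and of the Arnol'd cat they
concluded that, for $h_p\gg h_K$, the observed entropy approaches that
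of the continuous system. What exactly is its limit? We answer this
question for cat maps, with any polygonal partition and any jump law of
finite mean. For the tent map we decide which nearest-neighbor laws
reproduce the continuous system. It turns out that $h_p$ is not the
quantity that settles the matter.

Convergence of partition entropies is known for small perturbations of
hyperbolic systems by noise with a density \cite{kifer}; see also
\cite{ostr,yano}. Lattice noise has been studied mainly through mixing
times of affine recursions \cite{cdg,dubail}. Closest to our work,
Eberhard and Varj\'u \cite{ev} showed that in one dimension the mixing
time is governed, for most moduli, by the entropy of Garsia
\cite{garsia}, provided this exceeds $h_K/2$. Their result concerns the
full state at a single time. We need the entropy rate of a partial
observation over infinite time, whose limit, to our knowledge, has not
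been determined before.

Let $A$ be an integer $2\times2$ matrix of determinant one, with
eigenvalues $\lambda>1$ and $1/\lambda$. It acts on the torus with
$h_K=\log\lambda$. Its automaton on the $N\times N$ lattice is
\begin{equation}
 n_t=A\,n_{t-1}+\sigma_t \mod N ,\qquad t\in\Z .
\label{eq:aut}
\end{equation}
The jumps $\sigma_t\in\Z^2$ are independent, with a law $\mu$ that does
not depend on $N$, with $\E|\sigma|<\infty$ and entropy $h_p$. We write
$\hat\mu(\theta)=\E e^{2\pi i\theta\cdot\sigma}$. We take $n_0$ uniform
and independent of all the jumps; the same is then true of every $n_t$,
and the chain is stationary.

Let $\cP$ be a finite partition of the torus into polygons, and $\cP(x)$
the label of the cell containing $x$. The observer sees
$Y_t=\cP(n_t/N)$, a process of entropy rate $h(\cP,N)$. The
corresponding rate for the continuous map with Lebesgue measure is
$\hc(\cP)$. We call $\cP$ {\em fine} if every cell lies in a half-open
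coordinate square of side $1/(1+\|A\|)$, where $\|A\|$ is the largest
absolute row sum. For the Arnol'd cat this covers the grids of side
$\epsilon\le1/4$ used in \cite{fmpv}.

Different histories of jumps may have the same net effect. The
information that survives is measured by the Garsia entropy
\begin{equation}
 h_*=\lim_{m\to\infty}\frac{H(S_m)}{m},\qquad
 S_m=\sum_{t=1}^m A^{m-t}\sigma_t\in\Z^2 ,
\label{eq:garsia}
\end{equation}
where $H$ is Shannon entropy and the limit exists by subadditivity. Our
main result is the following.

(I) {\em For every $\cP$, the upper limit of $h(\cP,N)$ as $N\to\infty$
equals}
\begin{equation}
 \hm=\min\{h_*,\,\hc(\cP)\},
\label{eq:min}
\end{equation}
{\em and $h(\cP,N)\to\hm$ along a set of integers $N$ of density one.
If $\cP$ is fine, then $h(\cP,N)=h_*+O(N^{-1}\log N)$ for all $N$. For
other partitions, exceptional sequences of $N$ can occur.}

The second result locates $h_*$.

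(II) {\em One has $h_*\le\min\{h_p,h_K\}$. If}
\begin{equation}
 \sum_{j\ge1}\big(\E|\sigma|^j\big)^{-1/j}=\infty ,
\label{eq:carl}
\end{equation}
{\em in particular for bounded or exponentially decaying jumps, then
$h_*<h_K$. For every $0<\gamma<1$ there is a law with
$\mu(\sigma)=O(e^{-c|\sigma|^\gamma})$, $c>0$, for which $h_*=h_K$ and
$h(\cP,N)\to\hc(\cP)$ for every $\cP$, along all $N$. Jumps uniform on
a $W\times W$ square have $h_K-h_*=O(W^{-1}\log W)$. There are bounded
jumps with $h_p$ arbitrarily large and $h_*$ arbitrarily small.}

Thus, whenever $\hc(\cP)<h_K$, wide enough bounded jumps give exactly
the limit proposed in \cite{fmpv}, along a set of $N$ of density one.
For fine partitions no bounded jumps do, although the discrepancy may be
very small. The condition $h_p\gg h_K$ alone does not ensure even
approximate agreement.

We shall use three elementary facts. Constants $C$ may depend on $A$,
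$\mu$ and $\cP$, but not on $N$ or on the length of words.

(a) If two random labels from an alphabet of size $K$ differ with
probability at most $q$, the entropy of either given the other is at
most $\varphi(q)=q\log(eK/q)$, with $\varphi(q)=\varphi(1)$ for $q>1$.
This is Fano's inequality \cite{cover}. The same bound holds for the
difference of the entropy rates of two jointly stationary processes.

(b) If $x$ is uniform on the lattice of spacing $1/N$ and $d$ is an
independent displacement, then $\cP(x+d)\ne\cP(x)$ with probability at
most $C(\E|d|+1/N)$. The term $1/N$ can be dropped if $d$ is a lattice
vector, or if $x$ is uniform on the torus.

(c) A random vector in $\Z^D$ with mean norm at most $R$ has entropy at
most $D\log(1+R)+C$.

We begin with the upper bound in (I). For fixed $m$, the law of
$Y_1^m=(Y_1,\dots,Y_m)$ converges to that of the continuous system.
Since $h(\cP,N)\le H(Y_1^m)/m$, the upper limit is at most $\hc(\cP)$.
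Moreover, by (b), the block $Y_{km}^{km+m-1}$ coincides with a function
of $n_{km}$ with probability tending to one, and the chain
$(n_{km})_{k}$ has entropy rate at most $H(S_m)$. By (a), the upper
limit is at most $H(S_m)/m$. Hence
\begin{equation}
 \limsup_{N\to\infty}h(\cP,N)\le\hm .
\label{eq:upper}
\end{equation}

For the lower bound we look at the moment when the jumps first become
visible. Let $u,\bar u$ be unit unstable and stable eigenvectors, and
$\pi_u,\pi_s$ the eigenprojections. Define the real random variable $U$
by $Uu=\sum_{t\ge1}\lambda^{-t}\pi_u\sigma_t$. Summing two geometric
series gives
\begin{equation}
 \E\,|S_t-\lambda^tUu|\le C .
\label{eq:SU}
\end{equation}
Put $L=\lfloor\log N/\log\lambda\rfloor$ and
$s_N=\lambda^L/N\in(1/\lambda,1]$. By the Markov property,
$h(\cP,N)\ge H(Y_t\,|\,Y_1^{t-1},n_0)$ for all $t\ge1$; this is Birch's
bound \cite{birch}. Summing over $L<t\le L+m$,
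\begin{equation}
 m\,h(\cP,N)\ge H(Y_{L+1}^{L+m}\,|\,n_0)-H(Y_1^L\,|\,n_0).
\label{eq:birch}
\end{equation}
Since $n_t=A^tn_0+S_t$, the label $Y_t$ differs from $\cP(A^tn_0/N)$
with probability at most $C\lambda^{t-L}$. The last entropy in
(\ref{eq:birch}) is therefore at most
$\sum_{t\le L}\varphi(C\lambda^{t-L})\le C$.

Let $w_m(y)=(\cP(Ay),\dots,\cP(A^my))$. The point $x=A^Ln_0/N$ is
uniform on the lattice, independent of the jumps, and determines $n_0$.
By (\ref{eq:SU}) and (b), $Y_{L+1}^{L+m}=w_m(x+s_NUu)$ except with
probability $O(m/N)$. Denote by $\Phi_m(x,s)$ the entropy of the random
word $w_m(x+sUu)$ for given $x$ and $s$, and by $\Phi_m(s)$ its
Lebesgue average over $x$. For each $s$ and almost every $x$, Fubini's
theorem shows that $x+sUu$ almost surely avoids the discontinuities of
$w_m$. The bounded function $\Phi_m(\cdot,\cdot)$ is continuous at such
$(x,s)$. Consequently $\Phi_m(s)$ is continuous, and lattice averages
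converge to it uniformly in $s\in[1/\lambda,1]$. For each fixed $m$, as
$N\to\infty$,
\begin{equation}
 h(\cP,N)\ge\frac{\Phi_m(s_N)-C}{m}-o(1).
\label{eq:reduce}
\end{equation}

The lattice size now enters only through the scale factor $s_N$. We
claim that {\em if $s$ is random, with a bounded density on
$[1/\lambda,1]$, then}
\begin{equation}
 \limsup_{m\to\infty}\E\,\Phi_m(s)/m\ge\hm .
\label{eq:key}
\end{equation}
The argument adapts the averaging over pairs by which Kaufman proved
Marstrand's projection theorem \cite{kaufman}. It rests on two
estimates. We write $\pr(\xi)$ for the probability of the value taken
by a discrete variable $\xi$, and $o(k)$ for a variable whose ratio to
$k$ tends to zero in probability.

The first estimate concerns the jumps. Let $U'$ be an independent copy
of $U$, and $\beta_k=\Prob(|U'-U|\le\lambda^{-k}\,|\,U)$. Then
\begin{equation}
 \log\beta_k\le-kh_*+o(k).
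\label{eq:beta}
\end{equation}
Indeed, $(S_k,k)$ is a random walk on the group $\Z^2\rtimes_A\Z$ with
steps of finite entropy, so Shannon's theorem for random walks
\cite{kv} gives $\log\pr(S_k)=-kh_*+o(k)$. Put
$B_k=\lfloor\lambda^kU\rfloor$. By (\ref{eq:SU}) and (c),
$H(S_k|B_k)\le C$. Now
\[
 \log\pr(B_k)\le\log\pr(S_k)+\log\frac{\pr(B_k)}{\pr(S_k,B_k)},
\]
and the last term is nonnegative with mean $H(S_k|B_k)$. Finally,
$\beta_k$ is at most the total probability of the three values
$B_k,B_k\pm1$, so $\E[\beta_k/\pr(B_k)]\le3$. Markov's inequality gives
(\ref{eq:beta}). We also record that
$H(S_k)\le H(B_k)+C\le k\log\lambda+C$, so that $h_*\le h_K$.

The second estimate concerns the partition. Let $\rho_k(y)$ be the
length of the set of $r\in[-1,1]$ with $w_k(y+ru)=w_k(y)$. For $y$
uniform on the torus,
\begin{equation}
 \log\rho_k(y)\le-k\hc(\cP)+o(k).
\label{eq:rho}
\end{equation}
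To see this, take independent variables $x,r,r'$, uniform on the torus,
on $[-2,2]$ and on $[-1,1]$. Put $y=x+ru$, $y'=y+r'\bar u$, $w=w_k(y)$
and $w'=w_k(y')$. Given $x$, the point $y'$ has a bounded density, so
the mutual information $I(w';x)$ is at most $C$. By (a) and (b),
$H(w|w')\le\sum_{j\ge1}\varphi(C\lambda^{-j})\le C$. Thus
$I(w;x)\le C$. The variable $Z=\log[\pr(w|x)/\pr(w)]$ has mean
$I(w;x)$ and satisfies $\E e^{-Z}\le1$, so $\E|Z|\le C$. By the
Shannon-McMillan-Breiman theorem \cite{walters},
$\log\pr(w|x)=-k\hc(\cP)+o(k)$. On the event $|r|\le1$ we have
$\rho_k(y)\le4\,\pr(w|x)$. This event has probability $1/2$ and is
independent of $y$, which proves (\ref{eq:rho}).

We can now prove (\ref{eq:key}). Let $x$ be uniform on the torus, with
$x,s,U,U'$ independent, and put $y=x+sUu$ and $\Delta=U'-U$. The point
$y$ is uniform and independent of $(s,U,U')$. Define
\[
 G=\Prob\big(|\Delta|\le1,\ w_m(y+s\Delta u)=w_m(y)\,\big|\,y,U\big).
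\]
The entropy of the pair $(w_m(y),B_0)$ given $(x,s)$ is minus the mean
logarithm of the conditional probability that $U'$ yields the same pair
as $U$. Equal integer parts force $|\Delta|\le1$. Jensen's inequality
in $s$ therefore gives
\begin{equation}
 \E\,\Phi_m(s)+H(B_0)\ge-\E\log G .
\label{eq:jensen}
\end{equation}
Take $m=J\ell$. For given $\Delta$ with
$\lambda^{-(i+1)\ell}<|\Delta|\le\lambda^{-i\ell}$, $0\le i<J$, the
variable $r=s\Delta$ lies in $[-\lambda^{-i\ell},\lambda^{-i\ell}]$ and
has density at most $C\lambda^{(i+1)\ell}$. Applying $A^{i\ell}$ shows
that the $r$ in this interval with $w_m(y+ru)=w_m(y)$ occupy a length
at most $\lambda^{-i\ell}\rho_{m-i\ell}(A^{i\ell}y)$. Hence
\begin{equation}
 G\le\beta_{J\ell}+C\lambda^{\ell}\sum_{i=0}^{J-1}
 \beta_{i\ell}\,\rho_{(J-i)\ell}(A^{i\ell}y).
\label{eq:G}
\end{equation}
For fixed $J$ and $\ell\to\infty$, eqs.~(\ref{eq:beta}) and
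(\ref{eq:rho}) yield
$-\log G\ge J\ell\,\hm-\ell\log\lambda-o(\ell)$. Since $-\log G\ge0$,
Fatou's lemma and (\ref{eq:jensen}) give
\[
 \liminf_{\ell\to\infty}\frac{\E\,\Phi_{J\ell}(s)}{J\ell}
 \ge\hm-\frac{\log\lambda}{J}.
\]
Letting $J\to\infty$ proves (\ref{eq:key}).

As $N$ runs through $[\lambda^L,\lambda^{L+1})$ and $L\to\infty$, the
ratio $1/s_N$ becomes uniformly distributed on $[1,\lambda]$. By
(\ref{eq:reduce}) and (\ref{eq:key}), the averages of $h(\cP,N)$ over
these ranges have lower limit at least $\hm$. In view of
(\ref{eq:upper}), the averages of $|h(\cP,N)-\hm|$ tend to zero. The
ranges grow geometrically, so the Ces\`aro means tend to zero as well.
This is equivalent to convergence along a set of density one, and the
first assertion of (I) is proved.

Fine partitions are handled by shadowing. The vectors
\begin{equation}
 e_t=\sum_{j\ge1}\lambda^{-j}\pi_u\sigma_{t+j}
    -\sum_{j\ge0}\lambda^{-j}\pi_s\sigma_{t-j}
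\label{eq:e}
\end{equation}
have finite mean and satisfy $Ae_{t-1}=e_t+\sigma_t$. Thus
$z_t=(n_t+e_t)/N$ is a true orbit of $A$ on the torus. Let $\nu_N$ and
$\nu$ be the laws of $z_0$ and of $e_0$ modulo one. Both are invariant.
Multiplication by $N$ is a finite-to-one factor map from $\nu_N$ to
$\nu$, so they have the same K-S entropy $h(\nu)$. By (a) and (b), for
every $\cP$ the partition entropy of $\nu_N$ satisfies
\begin{equation}
 h(\cP,N)=h(\nu_N,\cP)+O(N^{-1}\log N).
\label{eq:shadow}
\end{equation}
Next, {\em an orbit whose distance from the origin, in the maximum norm,
is always less than $1/(1+\|A\|)$ is the zero orbit}. Indeed, for its
small representatives $d_t$, the integer vector $d_{t+1}-Ad_t$ has norm
less than one and vanishes, and $A$ has no nonzero bounded orbit in the
plane. Applying this to differences of orbits, we see that a fine
partition is generating for every invariant measure. Then
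$h(\nu_N,\cP)=h(\nu)$ and $\hc(\cP)=h_K\ge h_*$. Comparison of
(\ref{eq:shadow}) with the density-one limit gives
\begin{equation}
 h(\nu)=h_* ,
\label{eq:hnu}
\end{equation}
and with it the second assertion of (I).

To exhibit exceptional sizes, take $N=\mathrm{tr}\,A^L$, so that
$A^{2L}+1=NA^L$. Let $\cP$ consist of a small square $Q$ and its
complement. Let the jump be to one of the four neighbors, with total
probability $p>0$, and zero otherwise. The cat map is a K-system, so
$\hc(\cP)>0$. Once $Q$ is fixed we choose $p$ so small that
$h_*\le h_p<\hc(\cP)$; thus $\hm=h_*$.

Put $v=(1,0)$. Keeping $n_{-L-1}$ and the other jumps fixed, compare the
alternatives $(\sigma_{-L},\sigma_L)=(0,0)$ and $(v,v)$. The two
trajectories on the torus differ only for $-L\le t<L$, and there by
\[
 d_t=A^{L+t}v/N=-A^{t-L}v/N \mod 1 .
\]
This displacement has size at most $C\lambda^{-|t|}$, and $d_0$ tends to
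$\pi_uv$, which is not an integer vector. Choose a refinement $\cP'$ of
$\cP$, with labels $Y'_t$, whose cells are so small that the alternatives
always differ in $Y'_0$ when $L$ is large. They differ in some $Y_t$
with probability at most
$\sum_t\min\{C\lambda^{-|t|},\,2|Q|+C/N\}$, with $C$ independent of $Q$.
This is below $1/4$ for small $Q$ and large $L$. For a large $K$,
independent of $L$, they differ in some $Y'_t$ with $|t|>K$ with
probability below $1/4$.

Now reveal $n_{-L-1}$, the other jumps, whether one of the two
alternatives occurred, the whole sequence $Y$, and all $Y'_t$ with
$|t|>K$. With probability at least $[\mu(0)^2+\mu(v)^2]/2$, two values
of $Y'_0$ remain possible, with odds $\mu(0)^2:\mu(v)^2$. Hence
$H({Y'}_{-K}^{K}\,|\,Y,{Y'}_{-\infty}^{-K-1})\ge c>0$, uniformly in
large $L$. By the chain rule for entropy rates, this conditional entropy
equals $(2K+1)[h(\cP',N)-h(\cP,N)]$. Applying (\ref{eq:upper}) to
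$\cP'$, we find $\limsup h(\cP,N)<h_*$ along these $N$. This completes
the proof of (I).

We turn to (II). Subadditivity gives $h_*\le h_p$. Lebesgue measure is
the only invariant measure of entropy $h_K$ \cite{berg}, so by
(\ref{eq:hnu}) we have $h_*=h_K$ exactly when $\nu$ is Lebesgue measure.
Measures like $\nu$ were constructed by Sidorov and Vershik \cite{sv};
testing them on Fourier coefficients goes back to Erd\H{o}s \cite{erdos}
and is developed in \cite{grabner}. Our task is to control these
coefficients for an arbitrary jump law. Let $B=A^{\top}$. Since
$-\pi_s^{\top}k=\pi_u^{\top}k$ modulo $\Z^2$ for integer $k$,
eq.~(\ref{eq:e}) gives
\begin{equation}
 \hat\nu(k)=\prod_{t\in\Z}\hat\mu(\pi_u^{\top}B^tk).
\label{eq:prod}
\end{equation}
The factors approach one geometrically as $t\to\pm\infty$, so the
product vanishes only if a factor does. Call $k\in\Z^2$ {\em null} if
$\hat\mu(\pi_u^{\top}k)=0$. Then {\em $h_*=h_K$ if and only if every
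nonzero orbit of $B$ in $\Z^2$ contains a null vector}.

Assume (\ref{eq:carl}), and let $g,\bar g$ be unit unstable and stable
eigenvectors of $B$. We first show that the real function
$|\hat\mu|^2$ has a bounded number of zeros on unit segments parallel to
$g$ or $\bar g$. Otherwise there would be ever shorter segments with
ever more zeros. By compactness and Rolle's theorem, all derivatives of
$|\hat\mu|^2$ in that direction would vanish at some point. The $j$-th
derivative is bounded by $(4\pi)^j\E|\sigma|^j$, and the moments are
logarithmically convex. Under (\ref{eq:carl}), the Denjoy-Carleman
theorem \cite{rudin} states that a function obeying such bounds cannot
have a zero of infinite order without vanishing identically. So
$\hat\mu$ would vanish on a line that is dense in the torus,
contradicting $\hat\mu(0)=1$.

Write $k=a\,g+b\,\bar g$. The eigendirections are irrational, so each of
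$a$ and $b$ determines $k$. If $k$ is null, then
$\hat\mu(ag)=\hat\mu(-b\bar g)=0$. If also $|ab|\le K^2$, one of
$|a|,|b|$ is at most $K$. Hence there are only $O(K)$ null vectors with
$|ab|\le K^2$. On the other hand, $B$ sends $(a,b)$ to
$(\lambda a,b/\lambda)$. The parallelogram $K/\lambda<a\le K$,
$0\le b\le K$ contains at least $cK^2$ integer vectors, all on distinct
orbits, and $|ab|\le K^2$ along these orbits. For large $K$ one of the
orbits has no null vector. Thus $h_*<h_K$.

Slower decay removes the obstruction. As in Widrow's theory of
quantization \cite{widrow}, we make the noise band-limited. Choose
$c_j$ proportional to $j^{-1/\gamma}$, with
$\sum_jc_j<1/(1+\|B\|)$. Let the two coordinates of $\sigma$ be
independent, each taking the value $n$ with probability proportional to
the product, of the kind used by Ingham \cite{ingham},
\begin{equation}
 \prod_{j\ge1}\left(\frac{\sin\pi c_jn}{\pi c_jn}\right)^2 .
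\label{eq:band}
\end{equation}
A number of order $|n|^\gamma$ of the factors are below $1/4$, which
gives the stated decay. The $j$-th factor is the Fourier transform of a
triangle supported on $[-c_j,c_j]$. Therefore $\hat\mu$ vanishes at all
points whose distance from $\Z^2$, in the maximum norm, is at least
$1/(1+\|B\|)$. For $k\ne0$, the points $\pi_u^{\top}B^tk$ form a nonzero
orbit of $B$ on the torus. As shown above for $A$, such an orbit must
reach that distance. So $\nu$ is Lebesgue measure and $h_*=h_K$. Since
$n_0$ is uniform and independent of $e_0$, $\nu_N$ is Lebesgue measure
too, for every $N$. Then (\ref{eq:shadow}) gives $h(\cP,N)\to\hc(\cP)$.

Next let $\sigma$ be uniform on a $W\times W$ square. Adding to it an
independent jump of the law (\ref{eq:band}) gives a band-limited jump
$\sigma'$, whose Garsia entropy is $h_K$. The two laws are within $C/W$
in total variation. We may therefore couple them so that
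$\Prob(\sigma\ne\sigma')\le C/W$, while $\E|\sigma-\sigma'|\le CW$.
Conditioning on whether they differ and using (c),
$H(\sigma'-\sigma)=O(W^{-1}\log W)$. The corresponding sums satisfy
$H(S'_m)\le H(S_m)+mH(\sigma'-\sigma)$, which gives the bound on
$h_K-h_*$.

Finally, let $\sigma=0$ with probability $1-p$, and otherwise
$\sigma=A^Jv$ with $J$ uniform on $\{1,\dots,K\}$. Then
$h_p\ge p\log K$. However, $S_m$ is a combination of at most $m+K$
vectors $A^jv$, whose coefficients are nonnegative integers of mean at
most $p$. The geometric law maximizes entropy at given mean, so
$h_*\le(1+p)\log(1+p)-p\log p$. Taking first $p$ small and then $K$
large completes the proof of (II).

The other example of \cite{fmpv} involves rounding and a nonconstant
slope. It is the tent map $f(x)=3x$ for $x\le1/3$, $f(x)=3(1-x)/2$ for
$x>1/3$. On the sites $0,\dots,M$ its automaton is
\begin{equation}
 n_t=F(n_{t-1})+\sigma_t,\qquad F(n)=\lfloor Mf(n/M)\rfloor ,
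\label{eq:tent}
\end{equation}
where we stop at the endpoint any jump that would leave the interval. We
assume $|\sigma|\le R$ and $\Prob(\sigma>0)>0$, take any stationary law,
and let $\cP$ be a finite partition into intervals. Put
\[
 \delta=\log\big[3\max_r\Prob(\sigma\equiv r \bmod 3)\big]\ge0 .
\]

(III) {\em As $M\to\infty$,
$\limsup|h(\cP,M)-\hc(\cP)|\le C\delta^{1/3}$, with $C$ depending only
on $\cP$. If $\delta=0$, the law of $n_0/M$ also tends to Lebesgue
measure. If instead $\hat\mu(3^{-t})\ne0$ for all $t\ge1$, there is
$c>0$ such that $\limsup h(\cP,M)\le h_K-c$ for every $\cP$, along any
sequence of $M$ for which the law of $n_0/M$ tends to Lebesgue
measure.}

Suppose that a total probability $p>0$ is shared equally among the jumps
$\pm1$, or among $\pm1,\pm2$. In both cases $\hat\mu(1/3)=1-3p/2$ and
$\hat\mu(3^{-t})>0$ for $t\ge2$, while $\delta=0$ at $p=2/3$. Hence
{\em these automata recover both the invariant measure and the K-S
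entropy if and only if $p=2/3$}. With four neighbors $h_p$ keeps growing
until $p=4/5$, so that more randomness can destroy the agreement.

To prove (III), let $\omega_t=0$ or $1$ according to the branch
containing $n_t/M$. For the continuous map the symbols are independent,
with probabilities $q_0=1/3$ and $q_1=2/3$. Let $z_t$ be the point with
itinerary $\omega_t,\omega_{t+1},\dots$, and $d_t=Mz_t-n_t$. Then
\begin{equation}
 d_t=(d_{t+1}+\xi_{t+1})/f'_{\omega_t},
\label{eq:d}
\end{equation}
where $\xi_{t+1}$, of modulus at most $R+1$, is the combined effect of
rounding and jump. Iteration gives $|d_t|\le2(R+1)$. Let $D_t$ be the
relative entropy, with respect to $q$, of the law of $\omega_t$ given all
earlier symbols, and let $h(\omega)$ be the entropy rate of the symbols.
The relevant quantity is
\begin{equation}
 \kappa=\E D_0=-\E\log q_{\omega_0}-h(\omega).
\label{eq:kappa}
\end{equation}

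Let $T(n,n')$ be the transition probability, and $Z_i(n')$ its sum over
the sites $n$ of branch $i$. Gibbs' inequality, applied to the
probabilities $T/Z_i$, gives
\[
 H(n_0\,|\,\omega_0,n_1)\le H(n_1|n_0)+\E\log Z_{\omega_0}(n_1).
\]
By stationarity $H(n_1|n_0)=H(n_0|n_1)$, and by the Markov property
$h(\omega)\ge H(\omega_0|n_1)$. It follows that
\begin{equation}
 \kappa\le\E\log\big[Z_{\omega_0}(n_1)/q_{\omega_0}\big].
\label{eq:Z}
\end{equation}
The map $F$ is injective on each branch. Its values are multiples of
three on branch $0$, and congruent to $0$ or $1$ on branch $1$. So
$Z_i(n')\le q_ie^{\delta}$ for $0<n'<M$, and $Z_i\le R+1$ at the two
endpoints.

The endpoints are rarely visited. From any site in $[0,R]$, a run of
$R+1$ positive jumps, which has a fixed positive probability, takes the
chain above $R$. It then increases until it passes $M/3$, which takes at
least $\log_3M-C$ steps. By stationarity, $\Prob(n_0\le R)\le C/\log M$.
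A visit to $M$ is followed by a visit to $[0,R]$. Thus (\ref{eq:Z})
yields $\limsup\kappa\le\delta$.

Marton's inequality \cite{marton} provides a stationary coupling of
$\omega$ with an independent-symbol sequence of law $q$, in which the
symbols at a given time differ with probability at most
$\sqrt{\kappa/2}$. The second sequence codes a Lebesgue distributed
orbit $z'_t$. For every $j$ we have
$|n_0/M-z'_0|\le(2/3)^j+2(R+1)/M$, except with probability
$j\sqrt{\kappa/2}$. As $M\to\infty$, the labels of these two points
therefore differ with probability at most
$j\sqrt{\delta/2}+C(2/3)^j+o(1)$. Optimizing in $j$ and using (a) proves
the first two assertions of (III).

For the last assertion, convergence to Lebesgue measure implies that
$-\E\log q_{\omega_0}\to h_K$, and that $n_0/M$ and $z_0$ have the same
label with probability tending to one. Hence
$h(\cP,M)\le h_K-\kappa+o(1)$, and we must bound $\kappa$ from below.
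Let $\chi$ be the indicator that the itinerary begins with $m+1$ zeros
followed by a one. This cylinder is the interval
$I=[3^{-m-2},3^{-m-1}]$, and $\chi$ agrees with the indicator of
$n_0/M\in I$ with probability tending to one. If $n_0/M\in I$ and $M$ is
large, the first $m$ steps use branch $0$ and meet no endpoint. Then
(\ref{eq:d}) gives
\[
 Mz_0=n_0+\sum_{t=1}^m3^{-t}\sigma_t+3^{-m}d_m .
\]
By hypothesis $\Gamma=\prod_{t\ge1}|\hat\mu(3^{-t})|>0$. Fixing $m$
large enough, we obtain
\begin{equation}
 \big|\E\,\chi\,e^{2\pi iMz_0}\big|\ge\Gamma|I|/2-o(1).
\label{eq:lowF}
\end{equation}

A small $\kappa$ is incompatible with this bias. Fix $K>1$. Let $\tau$
and $\tau'$ be the first times $t$ at which the cylinder length
$q_{\omega_0}\cdots q_{\omega_{t-1}}$ is at most $K/M$ and $1/(KM)$,
respectively. For large $M$ the first $\tau$ symbols determine $\chi$.
Consider the modified process that keeps these symbols and continues
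with independent ones of law $q$. For it, $z_0$ is conditionally uniform
on an interval longer than $K/(3M)$, so the expectation in
(\ref{eq:lowF}) has modulus at most $1/K$. By the chain rule and
convexity, the relative entropy of the original word stopped at $\tau'$
with respect to the modified one is at most
\begin{multline*}
 \sum_{t\ge0}\E\big[D_t\,\mathbf 1_{\tau\le t<\tau'}\big]\\
 =\E\Big[D_0\,\#\Big\{t:\frac1{KM}<
 q_{\omega_{-t}}\cdots q_{\omega_{-1}}\le\frac KM\Big\}\Big],
\end{multline*}
where we used stationarity. Each factor $q_i$ is at most $2/3$, so the
count is at most $1+5\log K$. The stopped word fixes $Mz_0$ to within
$1/K$, which costs at most $2\pi/K$ under each law. Pinsker's inequality
\cite{cover} now gives
\begin{equation}
 \big|\E\,\chi\,e^{2\pi iMz_0}\big|\le\frac{14}K
 +\sqrt{2\kappa(1+5\log K)} .
\label{eq:upF}
\end{equation}
Choose $K$ with $14/K\le\Gamma|I|/4$. Then (\ref{eq:lowF}) and
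(\ref{eq:upF}) bound $\kappa$ away from zero, and (III) is proved.

The picture of \cite{fmpv}, in which instability carries microscopic
randomness up to the observed scales, can now be completed for cat maps.
Information is lost on the way, because distinct histories of jumps
merge on the lattice, and only the rate $h_*$ is left to be amplified.
On a typical lattice there is no avoidable further loss: the observer
receives all of $h_*$, or as much as the partition records of the
continuous motion, whichever is less. We have not identified the
analogous limit for the tent map with general jumps, nor for smooth
nonlinear maps, where rounding acts as an additional source of
disorder.

The same distinction bears on the proposal of \cite{fmpv} to regard
classical chaos as a coarse description of noisy quantum motion. Our
results concern the classical lattice only. They show that, already
there, exact recovery of $h_K$ depends on the zeros of $\hat\mu$ and
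cannot be inferred from the amount of noise. The exceptional lattices
found above have periods of order $\log N$, the feature responsible for
scarred eigenstates of the quantum cat \cite{scar}.

\end{document}
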